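\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\qed{\hfill$\Box$\medskip}
\newenvironment{proof}{\noindent{\bf Proof:}\ }{\qed}
\def\remark{{\noindent\bf Remark:\hspace{0.5em}}}
\def\eps{\varepsilon}
\def\Cst{{\mathbb C}}
\def\Rst{{\mathbb R}}
\def\Zst{{\mathbb Z}}
\def\LtR{L^2(\Rst)}
\def\CC{{\cal C}}
\def\II{{\cal I}}
\def\AA{{\cal A}}
\def\HH{{\cal H}}
\def\HS{{\rm HS}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Interference in Gabor systems, spectral efficiency, and orthogonal pulse shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three questions about data transmission with Gabor systems over
channels that disperse in time and in frequency. The first is how small the
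interference can be at a given spectral efficiency. We prove that on a channel
of spread $\Delta$, every linear modulation with redundancy $\rho$ and bounded
noise enhancement, equalized in blocks of $b$ symbols, has interference at
least $c\Delta^{\kappa}$, where
$\kappa=\lfloor b\rho\rfloor+\lceil b\rho\rceil-2b+1$. No regularity of the
pulses is assumed. The second question is whether this order can be reached.
It can whenever $b\rho$ is not an integer, and interference $O(\Delta^{2k})$ is
possible if and only if $\rho>1+(k-1)/b$. The critical density of the
Balian--Low theorem is thus the first of an infinite sequence of thresholds.
For $1<\rho<2$ and one-tap equalization, the cyclic prefix is optimal up to a
constant factor. The third question is the price of orthogonality. For
$1<\rho<2$, an orthonormal Schwartz pulse of fixed shape cannot do better than
$\Delta^{4/3}$, and it gives only $\Delta$ when matched to the channel in the
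usual way. We construct orthonormal pulses with several scales that reach
$\Delta^{2-\eta}$ for every $\eta>0$.
\end{abstract}

\section{Introduction}
\label{s:intro}

A multicarrier modem places its data on a Gabor system, that is, on the
time-frequency shifts of a few pulses along a lattice. A mobile radio channel
delays and Doppler-shifts each pulse, so that part of its energy arrives at the
wrong output of the receiver. One can fight this interference by thinning the
lattice, which costs data rate, or by equalizing several symbols jointly, which
costs complexity. How much can be gained in return is the basic question of
pulse design~\cite{KM98,Bol99,Str01,SB03,JW07,MSG07}.

For $z=(\tau,\nu)\in\Rst^2$ let
$$\pi(z)f(t)=e^{2\pi i\nu t}f(t-\tau),\qquad f\in\LtR .$$
The channel is a random superposition of the operators $\pi(z)$ with
uncorrelated gains. We write its paths as
$$z(u)=(\tau_0x,\nu_0y),\qquad u=(x,y),$$
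and assume that their mean power is distributed according to a fixed
probability density $\CC(u)$. This {\em scattering profile} is lower
semicontinuous and vanishes outside $[-1,1]^2$. The {\em spread} of the channel
is $\Delta=\tau_0\nu_0$. We always assume $\Delta\le1$.

A {\em scheme} with block size $b$ consists of a lattice
$\Lambda\subset\Rst^2$, a number $P\ge1$, and linear maps
$$g_p,\gamma_p:\Cst^b\to\LtR,\qquad p=1,\dots,P.$$
Each of these maps is a list of $b$ pulses. The transmitter sends
$\sum_{\lambda,p}\pi(\lambda)g_pd_{\lambda,p}$ with data
$d_{\lambda,p}\in\Cst^b$. The receiver applies $\gamma_p^*\pi(\lambda)^*$ and
equalizes the $b$ symbols of each block $(\lambda,p)$ jointly. The
{\em redundancy} is $|\Lambda|/(Pb)$, where $|\Lambda|$ is the area of a
fundamental domain. It is the reciprocal of the spectral efficiency.

The case $b=P=1$, $\Lambda=T\Zst\times F\Zst$ is biorthogonal frequency
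division multiplexing (BFDM) with one-tap equalization, and its redundancy is
$TF$. If in addition $\gamma=g$ and $\{\pi(\lambda)g\}$ is orthonormal, we speak
of orthogonal frequency division multiplexing (OFDM).

The couplings between blocks are described by the $b\times b$ matrices
$$A_{pp'}(z)=\gamma_p^*\pi(z)g_{p'}.$$
For uncorrelated data of unit power, the mean {\em interference} per symbol is
\begin{equation}
\label{interference}
\II=\frac1{Pb}\sum_{p=1}^P\ \sum_{(\lambda,p')\ne(0,p)}
\int\CC(u)\,\|A_{pp'}(z(u)+\lambda)\|_{\HS}^2\,du .
\end{equation}
Every block must also carry a useful signal. Given $0<\beta<1$, we call a
scheme {\em $\beta$-admissible} if for all $p$
\begin{equation}
\label{admissible}
\|g_p\|\le1,\qquad\|\gamma_p\|\le1,\qquad
\int\CC(u)\,|\det A_{pp}(z(u))|^2\,du\ge\beta .
\end{equation}
For $b=1$ this says that the loss in signal-to-noise ratio is at most a factor
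$1/\beta$. The design problem is to determine
$$\II^*(\Delta,\rho,b)=\inf\II ,$$
the infimum being taken over all $\beta$-admissible schemes with block size $b$
and redundancy at most $\rho$. A dilation of the time axis preserves
redundancy and admissibility, so $\II^*$ depends on $\tau_0,\nu_0$ only through
$\Delta$.

In Section~\ref{s:lower} we prove a lower bound for $\II^*$. It rests on the
fact that the commutation relation of time and frequency shifts cannot be
reproduced accurately in few dimensions. In Section~\ref{s:spline} we match
this bound and obtain, for $\rho>1$ and small $\beta$,
$$\II^*(\Delta,\rho,b)\asymp\Delta^{2(\lfloor b\rho\rfloor-b+1)}
\qquad(\Delta\to0,\ \ b\rho\notin\Zst).$$
Section~\ref{s:ofdm} deals with OFDM for $1<\rho<2$. There we show that
orthogonalized pulses of fixed shape miss the optimal exponent $2$, and we
construct orthonormal pulses that come arbitrarily close to it.

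\bigskip
We use the following notation. The square $[-r,r]^2$ is denoted by $Q_r$, and
$\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. The letters $c$ and $C$ stand
for positive constants that do not depend on $\Delta$. The orthogonality
relations for the short time Fourier transform~\cite[Theorem 3.2.1]{Gro01}
state that
\begin{equation}
\label{moyal}
\int_{\Rst^2}|\langle\pi(z)f,f'\rangle|^2\,dz=\|f\|^2\|f'\|^2 .
\end{equation}

\section{Finite sections, the commutation relation and a lower bound}
\label{s:lower}

Can a sufficiently clever choice of pulses remove the interference, or at least
make it much smaller than the known designs do? Here is what was available.\\
(i) The Balian--Low theorem excludes well-localized orthonormal Gabor systems
at redundancy one, and such systems exist at every larger redundancy
(see~\cite{Gro01}, and~\cite{CP26} for the recent classification in higher
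dimensions). These results concern localization and give no bound
for~\eqref{interference}.\\
(ii) A well-localized orthonormal system that is matched to the channel has
$\II=O(\Delta)$, see~\cite{LKS04,DMB12,MBH13}. Pulses have been optimized
numerically in~\cite{JW07,MSG07}.\\
(iii) The cyclic prefix gives $\II=O(\Delta^2)$~\cite{LC01}. Polynomial
cancellation coding gives higher orders at the expense of higher
redundancy~\cite{Arm99,ZH01}.

All estimates in (ii) and (iii) refer to particular pulses. We know of no
earlier lower bound that applies to all of them.

\begin{theorem}
\label{th:lower}
Let $b\ge1$ be an integer, $\rho\ge1$ and $0<\beta<1$. There is a constant
$c>0$, depending only on $b,\rho,\beta$ and $\CC$, such that every
$\beta$-admissible scheme with block size $b$ and redundancy at most $\rho$
satisfies
$$\II\ge c\,\Delta^{\kappa},\qquad
\kappa=\lfloor b\rho\rfloor+\lceil b\rho\rceil-2b+1 .$$
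\end{theorem}

The proof compares the number of dimensions that are available with the number
that each block needs. The first of three lemmas is a form of the density
theorem for Gabor systems, which goes back to Rieffel~\cite{Rie81}.

\begin{lemma}
\label{le:dim}
Let $\HH_0$ be a separable Hilbert space, and let $D:\LtR\to\HH_0$ be such that
$\Theta f=(D\pi(\lambda)^*f)_{\lambda\in\Lambda}$ defines a bounded operator
into $\ell^2(\Lambda;\HH_0)$. Let $\Pi$ be the orthogonal projection onto the
closure of the range of $\Theta$, and let $\iota$ be the inclusion of $\HH_0$ at
the index $\lambda=0$. Then $\tr(\iota^*\Pi\iota)\le|\Lambda|$.
\end{lemma}

\begin{proof}
The operator $\Theta^*\Theta=\sum_\lambda\pi(\lambda)D^*D\pi(\lambda)^*$
commutes with $\pi(\Lambda)$. The partial isometry $U$ in the polar
decomposition of $\Theta$ is the strong limit of
$\Theta(\Theta^*\Theta+\eps)^{-1/2}$ as $\eps\to0$. Hence it has the same form,
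$Uf=(D'\pi(\lambda)^*f)_\lambda$. Since $\Pi=UU^*$, we have
$\tr(\iota^*\Pi\iota)=\|D'\|_{\HS}^2$. For a unit vector $f$,
$$\sum_\lambda\|D'\pi(\lambda)^*\pi(z)f\|^2\le1 .$$
Integrating over $z$ in a fundamental domain and using~\eqref{moyal} gives
$\|D'\|_{\HS}^2\le|\Lambda|$.
\end{proof}

We now count the dimensions needed by one block. Put $\varpi(u)=\pi(z(u))$. For
$w=(x,y)$ and $w'=(x',y')$,
\begin{equation}
\label{cocycle}
\varpi(w)\varpi(w')=e(w,w')\,\varpi(w+w'),\qquad e(w,w')=e^{-2\pi i\Delta xy'} .
\end{equation}
Let $\bar r\le1$, and let $a:Q_{2\bar r}\to\Cst^{b\times b}$ be any measurable
function with $\|a(u)\|\le1$. For $r\le\bar r$ consider the finite sections
\begin{equation}
\label{section}
(K_r\phi)(w)=\int_{Q_r}e(w,w')\,a(w+w')\,\phi(w')\,dw',\qquad w\in Q_r,
\end{equation}
acting on $L^2(Q_r;\Cst^b)\subset L^2(\Rst^2;\Cst^b)$. Let
$s_1(r)\ge s_2(r)\ge\dots$ be the singular values of $K_r$, and set
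$$t_j(r)=\Big(\sum_{i\ge j}s_i(r)^2\Big)^{1/2}.$$
This is the Hilbert--Schmidt distance from $K_r$ to the operators of rank less
than $j$. It is continuous and nondecreasing in $r$, and it is at most
$4\sqrt b$.

The next lemma says that the numbers $t_j$ cannot drop by much more than a
factor $\Delta$ at a time. Its proof extracts matrices from a Hankel-type
kernel, as in realization theory~\cite{HK66}. It then uses the determinant
obstruction familiar from almost commuting unitaries~\cite{Voi83,EL89}.

\begin{lemma}
\label{le:gap}
Let $j\ge1$, $L\ge1$ and $r,h>0$, with $r+2h\le\bar r$ and
$j\Delta h^2\le1/2$. If $t_i(r+2h)\le L\,t_i(r)$ for $i=1,\dots,j$, then
$$t_{j+1}(r+2h)\ge c\,\Delta h^2\,t_j(r),$$
where $c>0$ depends only on $j$ and $L$.
\end{lemma}

\begin{proof}
Write $s_i,t_i$ for the values at $r$. Let $s_i'$ be the singular values of
$K'=K_{r+2h}$, and put $\eps=t_{j+1}(r+2h)$. We may assume $\eps<t_j/4$. Since
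$t_{j+1}\le\eps$, we then have $s_j\ge3t_j/4>3\eps$ and $t_i^2\le(j+1)s_i^2$ for
$i\le j$. Consequently
\begin{equation}
\label{stable}
s_i'\le L\sqrt{j+1}\;s_i,\qquad i\le j .
\end{equation}

Truncating the singular value decomposition gives $K'=UY+E$. Here $U$ is an
isometry defined on $\Cst^j$, the operator $Y$ maps into $\Cst^j$ and has
singular values $s_1',\dots,s_j'$, and $\|E\|\le\eps$. Let $P_r$ be
multiplication by the indicator function of $Q_r$. For $i\le j$, the $i$th
singular value of $(P_rU)(YP_r)$ is at least $s_i-\eps\ge s_i/2$. This has two
consequences.

First, $YP_r$ has a right inverse of norm at most $2/s_j$. Second,
by~\eqref{stable}, the product of the singular values of the contraction $P_rU$
is at least $c_1=(2L\sqrt{j+1})^{-j}$. Hence $P_rU$ has a left inverse $Z$ with
$\|Z\|\le1/c_1$.

Define unitary operators on $L^2(\Rst^2;\Cst^b)$ by
$$(S_u\phi)(w+u)=e(u,w)\phi(w),\qquad(S_u'\psi)(w)=e(w,u)\psi(w+u).$$
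Because $e$ is multiplicative in each argument, $S_uS_v=e(u,v)S_{u+v}$ and
$$P_rK'S_u\phi=P_rS_u'K'\phi
\qquad\text{if $u\in Q_h$ and $\phi$ is supported in $Q_{r+h}$.}$$
Consider the $j\times j$ matrices $X_u=ZP_rS_u'U$. They satisfy
$\|X_u\|\le1/c_1$ and $X_0=I$. Inserting $K'=UY+E$ in the last identity and
applying $Z$, we get
$$\|YS_u\phi-X_uY\phi\|\le2\eps\|\phi\|/c_1 .$$
Using this twice, we obtain for $u,v\in Q_h$
\begin{equation}
\label{twice}
\|YS_uS_vP_r-X_uX_vYP_r\|\le4\eps/c_1^2 .
\end{equation}

Take $u=(h,0)$ and $v=(0,h)$. Then
$$S_uS_{-u}=S_vS_{-v}=I,\qquad S_uS_v=qS_vS_u,\qquad q=e^{-2\pi i\Delta h^2}.$$
By~\eqref{twice} and the right inverse of $YP_r$, the three matrices
$$X_uX_{-u}-I,\qquad X_vX_{-v}-I,\qquad X_uX_v-qX_vX_u$$
have norm at most $\delta=16\eps/(c_1^2s_j)$. Put $\delta'=4\delta/c_1^2$. If
$\delta'\ge1/2$, then $\eps\ge c\,s_j$ and we are done.

Otherwise $X_u$ and $X_v$ have inverses of norm at most $2/c_1$, and so
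$$\|X_uX_vX_u^{-1}X_v^{-1}-qI\|\le\delta' .$$
The matrix $X_uX_vX_u^{-1}X_v^{-1}$ has determinant $1$, and its eigenvalues lie
within $\delta'$ of $q$. Therefore
$$4j\Delta h^2\le|1-q^j|\le(1+\delta')^j-1\le2^j\delta' .$$
Thus $\eps\ge c\,\Delta h^2s_j\ge\frac34c\,\Delta h^2t_j$.
\end{proof}

The growth hypothesis of Lemma~\ref{le:gap} can be removed by choosing the
radius through a weighted maximum. This device is known from Zalcman's
rescaling lemma~\cite{Zal75}.

\begin{lemma}
\label{le:tails}
Assume that $t_b(r_0)\ge\delta>0$ for some $r_0<\bar r$. Then for all $n\ge b$
and $r_2\in(r_0,\bar r]$,
$$t_n(r_2)\ge c\,\Delta^{n-b},$$
where $c>0$ depends only on $n,b,\delta,r_0,r_2$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=b$ is the hypothesis. Suppose the claim
holds for $b,\dots,n$, and put
$$m_i(r)=\Delta^{b-i}t_i(r),\qquad\Phi(r)=\prod_{i=b}^nm_i(r),\qquad
N=n-b+1,\qquad\ell=2N^2 .$$
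For $r_1=(r_0+r_2)/2$ the induction hypothesis gives $\Phi(r_1)\ge c$. Choose
$r\in[r_1,r_2)$ at which $(r_2-r)^\ell\Phi(r)$ is maximal, and let $d=r_2-r$.

Then $\Phi(r+d/2)\le2^\ell\Phi(r)$. All factors of $\Phi$ are nondecreasing, so
\begin{equation}
\label{flat}
m_i(r+d/2)\le2^\ell m_i(r),\qquad b\le i\le n .
\end{equation}
For $i<b$ we simply have $t_i(r+d/2)\le4\sqrt b\le(4\sqrt b/\delta)\,t_i(r)$.
Hence Lemma~\ref{le:gap} applies with $h=d/(4n)$ and yields
$$m_{i+1}(r+2h)\ge c\,d^2m_i(r),\qquad b\le i\le n .$$
Alternating this inequality with~\eqref{flat}, we find
$m_{n+1}(r_2)\ge c\,d^{2N}m_i(r)$ for each $i=b,\dots,n$. The geometric mean of
these $N$ inequalities is
$$m_{n+1}(r_2)\ge c\,\big(d^\ell\Phi(r)\big)^{1/N}
\ge c\,\big((r_2-r_1)^\ell\Phi(r_1)\big)^{1/N}.$$
The right-hand side is bounded below as required.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{th:lower}:}

{\em Step 1: the dimensions needed by one block.}
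Let $E_p$ be the set of $u$ with $|\det A_{pp}(z(u))|^2\ge\beta/2$. Since
$\|A_{pp}\|\le1$, condition~\eqref{admissible} shows that $E_p$ has
$\CC$-measure at least $\beta/2$. On $E_p$ the smallest singular value
$s_{\min}$ of $A_{pp}$ is at least $\sqrt{\beta/2}$.

Choose a compact set $\Omega\subset\{\CC>0\}$ of $\CC$-measure greater than
$1-\beta/4$. By lower semicontinuity there are $r_0\le1/2$ and $c_0>0$ with
$\CC\ge c_0$ on $\Omega+Q_{4r_0}$. Cover $\Omega$ by finitely many translates of
$Q_{r_0}$ with centers in $\Omega$. For each $p$, one of these squares,
$u_p+Q_{r_0}$, meets $E_p$ in a set whose $\CC$-measure is bounded below in
terms of $\beta$ and $\CC$. By absolute continuity the same is true of its
Lebesgue measure.

Set $\bar r=2r_0$ and $a_p(u)=\gamma_p^*\varpi(u_p)\varpi(u)g_p$. This is a
unimodular multiple of $A_{pp}(z(u_p+u))$. Form the sections~\eqref{section}
with $a=a_p$. The kernel of an operator of rank less than $b$ takes singular
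matrices as values, so
$$t_b(r_0)^2\ge\iint_{Q_{r_0}\times Q_{r_0}}s_{\min}(a_p(w+w'))^2\,dw\,dw'
\ge r_0^2\int_{Q_{r_0}}s_{\min}(a_p(u))^2\,du\ge c .$$
Let $K^{(p)}$ be the section of radius $\bar r$, with singular values
$s_{p,j}$, and let $n=\lfloor b\rho\rfloor\ge b$. By Lemma~\ref{le:tails},
$$t_n(\bar r)\ge\alpha,\qquad t_{n+1}(\bar r)\ge\alpha\Delta,\qquad
\text{where }\alpha=c_2\Delta^{n-b}$$
and $c_2>0$ does not depend on the scheme or on $p$. It follows that for
$0<\sigma\le\alpha/(n+1)$,
\begin{equation}
\label{need}
\sum_j\min(1,s_{p,j}/\sigma)\ge n+\min(1,\alpha\Delta/\sigma).
\end{equation}
Indeed, if $s_{p,n}<\sigma$, the sum is at least $t_n(\bar r)/\sigma\ge n+1$.
Otherwise the first $n$ terms equal $1$, and the remaining ones add up to at
least $\min(1,t_{n+1}(\bar r)/\sigma)$.

{\em Step 2: the dimensions available.}
Let $\HH_0=L^2(Q_{\bar r};\Cst^b)^P$. Define $\Psi:\HH_0\to\LtR$ and
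$D:\LtR\to\HH_0$ by
$$\Psi\phi=\sum_p\int_{Q_{\bar r}}\varpi(w')g_p\phi_p(w')\,dw',\qquad
(Df)_p(w)=\gamma_p^*\varpi(u_p)\varpi(w)f .$$
The operator $\Theta$ of Lemma~\ref{le:dim} is bounded. This follows
from~\eqref{moyal}, because the lattice translates of a bounded set have
bounded overlap. In particular we need no Bessel condition on the pulses.

The kernel of $\Theta\Psi$ from $(p',w')$ to $(\lambda,p,w)$ is a unimodular
multiple of $A_{pp'}(z(u_p+w+w')-\lambda)$. By~\eqref{cocycle}, the part with
$\lambda=0$ and $p=p'$ is $K^{(p)}$. Hence
$$\Theta\Psi=\iota\bigoplus_pK^{(p)}+E ,$$
where $E$ collects all other parts. Since $\CC(u_p+w+w')\ge c_0$,
\begin{equation}
\label{error}
\|E\|_{\HS}^2\le|Q_{\bar r}|\,c_0^{-1}Pb\,\II .
\end{equation}

For $s_{p,j}>0$ let $\phi_{p,j}$ and $\psi_{p,j}$ be the right and left singular
vectors of $K^{(p)}$, viewed in $\HH_0$, and put
$\eps_{p,j}=\|E\phi_{p,j}\|$. The vector $\Theta\Psi\phi_{p,j}$ lies in the
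range of $\Pi$. Its squared norm is $s_{p,j}^2+\eps_{p,j}^2$, and its inner
product with $\iota\psi_{p,j}$ is $s_{p,j}$. The Cauchy--Schwarz inequality and
Lemma~\ref{le:dim} give
\begin{equation}
\label{have}
\sum_{p,j}\frac{s_{p,j}^2}{s_{p,j}^2+\eps_{p,j}^2}
\le\sum_{p,j}\|\Pi\iota\psi_{p,j}\|^2\le|\Lambda|\le Pb\rho .
\end{equation}
(An inequality of this form governs the number of users in a CDMA
system~\cite{VAT99}.)

{\em Step 3: comparison.}
For $s,\sigma>0$, minimizing over $\eps$ shows that
$$\frac{s^2}{s^2+\eps^2}+\frac{\eps^2}{\sigma^2}\ge\min(1,s/\sigma).$$
The minimum is $2s/\sigma-s^2/\sigma^2$ if $s\le\sigma$, and it is $1$
otherwise. We sum this over $p$ and $j$, and use
$\sum\eps_{p,j}^2\le\|E\|_{\HS}^2$ together with
\eqref{need}--\eqref{have}. The result is
$$\II\ge c\,\sigma^2\big(n-b\rho+\min(1,\alpha\Delta/\sigma)\big),
\qquad0<\sigma\le\alpha/(n+1).$$
If $b\rho\notin\Zst$, take $\sigma=\alpha\Delta/(n+1)$. This gives
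$\II\ge c\,(n+1-b\rho)\Delta^{2(n-b)+2}$. If $b\rho=n$, take
$\sigma=\alpha/(n+1)$. This gives $\II\ge c\,\Delta^{2(n-b)+1}$.
\qed

\remark
The constant does not depend on $P$, and so the theorem reaches well beyond
classical Gabor systems. Take any scheme that repeats $N$ arbitrary pulses,
band-limited to an interval of length $W$, every $T$ seconds. Projecting its
receive filters onto the band enlarged by $\nu_0$ on each side changes no
coupling. Copies of the scheme spaced $W+2\nu_0$ apart in frequency then do not
interact. Hence Theorem~\ref{th:lower} applies with redundancy $(W+2\nu_0)T/N$.
\medskip

Work on delay-Doppler modulation often starts from ``ideal pulses'', whose
cross-ambiguity function vanishes near all nonzero lattice points. Their
nonexistence is usually attributed to the uncertainty principle~\cite{RPHV18}.
Theorem~\ref{th:lower} proves it at every density, even when finitely many
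neighbors are allowed to interfere.

\begin{corollary}
\label{cor:ideal}
Let $g,\gamma\in\LtR$, let $\Lambda$ be a lattice, and let
$\Omega\subset\Rst^2$ be open. If $\langle\pi(z)g,\gamma\rangle$ vanishes on
$\lambda+\Omega$ for all but finitely many $\lambda\in\Lambda$, then it vanishes
on $\Lambda+\Omega$.
\end{corollary}

\begin{proof}
Suppose it is nonzero at some $z_0\in\Lambda+\Omega$. Replace $g$ by
$\pi(z_0)g$ and normalize both pulses. Replace $\Lambda$ by a sparse sublattice
whose nonzero points avoid the exceptional ones. For a flat profile on a small
square around $0$, the resulting scheme is $\beta$-admissible for some
$\beta>0$ and has $\II=0$. This contradicts Theorem~\ref{th:lower}.
\end{proof}

\section{B-splines and the optimal interference exponent}
\label{s:spline}

We next show that the orders in Theorem~\ref{th:lower} are attained. A guard
interval takes care of the delays exactly. The zeros of the Fourier transform
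of a B-spline then suppress the Doppler shifts to a prescribed order. For $b=1$
this is in essence the cyclic prefix combined with polynomial
cancellation~\cite{Arm99,ZH01}.

\begin{theorem}
\label{th:upper}
Let $b,k\ge1$ be integers and let $\rho>1+(k-1)/b$. There are $\beta_0,C>0$ such
that for all small $\Delta$ some $\beta_0$-admissible scheme with block size
$b$, $P=1$ and redundancy $\rho$ has $\II\le C\Delta^{2k}$.
\end{theorem}

\begin{proof}
Put $n=b+k-1$, $T=b\rho>n$ and $\theta=(T-n)/2$. By dilation we may assume
$\tau_0=\theta$ and $\nu_0=\Delta/\theta$. Let $\Lambda=T\Zst\times\Zst$, and let
$B_n$ be the $n$-fold convolution of the indicator function of $[0,1]$. For
$0\le j<b$ we use the transmit and receive pulses
$$g^j(t)=t^j\,{\bf 1}_{[0,T]}(t),\qquad\gamma^j(t)=B_n^{(j)}(t-\theta).$$
Each $\gamma^j$ is bounded and supported in $[\theta,T-\theta]$. Its Fourier
transform has zeros of order $n$ at the nonzero integers.

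Let $|\tau|\le\theta$ and $|\nu|\le\nu_0$. Pulses from other time slots do not
meet the support of $\gamma^j$. Within the same slot, the coupling at frequency
offset $l\in\Zst$ is
\begin{equation}
\label{coupling}
\int e^{2\pi ilt}\,e^{2\pi i\nu t}(t-\tau)^{j'}\gamma^j(t)\,dt .
\end{equation}
Expand $e^{2\pi i\nu t}$ into its Taylor polynomial of degree $k-1$ and a
remainder, which is $O(|\nu|^k)$ on $[0,T]$. The polynomial multiplied by
$(t-\tau)^{j'}$ has degree at most $n-1$, so it contributes nothing for $l\ne0$.
Bessel's inequality, applied to the remainder, bounds the sum over $l\ne0$ of
the squared moduli of~\eqref{coupling} by $C\nu^{2k}$.

For $l=\nu=0$, integration by parts shows that the matrix~\eqref{coupling} is
triangular with diagonal entries $(-1)^jj!$, for every $|\tau|\le\theta$. Its
determinant therefore stays away from zero when $\nu_0$ is small. Normalizing
the pulses completes the proof.
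\end{proof}

Together with Theorem~\ref{th:lower} this settles the trade-off between
spectral efficiency, block size and interference.

\begin{corollary}
\label{cor:main}
Let $\beta$ be small enough in terms of $b$ and $\rho$, and let $\Delta\to0$.\\
(i) For an integer $k\ge1$ we have $\II^*(\Delta,\rho,b)=O(\Delta^{2k})$ if and
only if $\rho>1+(k-1)/b$.\\
(ii) If $\rho>1$ and $b\rho\notin\Zst$, then
$\II^*(\Delta,\rho,b)\asymp\Delta^{2(\lfloor b\rho\rfloor-b+1)}$.
\end{corollary}

\begin{proof}
If $\rho\le1+(k-1)/b$, then Theorem~\ref{th:lower}, applied with redundancy
$1+(k-1)/b$, gives $\II^*\ge c\Delta^{2k-1}$. The converse is
Theorem~\ref{th:upper}. Part (ii) follows from the two theorems with
$k=\lfloor b\rho\rfloor-b+1$.
\end{proof}

\remark
(i) For one-tap equalization the optimal order is $\Delta^2$ throughout
$1<TF<2$, it is $\Delta^4$ throughout $2<TF<3$, and so on. At $TF=1$ the
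interference is at least $c\Delta$. Each integer thus acts as a critical
density.\\
(ii) For $b=k=1$ both pulses in Theorem~\ref{th:upper} are rectangles. This is
the cyclic prefix, which is therefore optimal up to a constant factor for
$1<\rho<2$.\\
(iii) When $b\rho$ is an integer greater than $b$, the optimal exponent lies
between $\kappa-1$ and $\kappa$. We have not determined its exact value there.

\section{Orthogonal pulse shapes and their interference}
\label{s:ofdm}

The optimal schemes of Section~\ref{s:spline} use different pulses at the two
ends. Kozek and Molisch~\cite{KM98} argued in favor of giving up orthogonality,
whereas B\"olcskei~\cite{Bol99} kept it and orthogonalized a well-localized
pulse. Strohmer~\cite{Str01} examined this disagreement in terms of decay, and
he pointed to $TF=1.3$ or $1.4$ as a workable range. We can now examine it in
terms of interference. For $1<TF<2$ the benchmark is $\Delta^2$. Can OFDM reach
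it?

In this section $b=P=1$ and $\gamma=g$. We use the standard calculus of modules
over the twisted convolution algebra~\cite{Rie88}, in the following form. The
synthesis operator of a Schwartz function $f$ is denoted by the corresponding
capital letter,
$$F:\ell^2(\Lambda)\to\LtR,\qquad Fd=\sum_\lambda d_\lambda\pi(\lambda)f .$$
Define $R_\lambda\delta_\mu=e^{-2\pi i\mu_1\lambda_2}\delta_{\mu+\lambda}$ on the
standard basis of $\ell^2(\Lambda)$. Let $\AA$ be the $*$-algebra of all sums
$\sum_\lambda\alpha_\lambda R_\lambda$ with rapidly decreasing coefficients.
The synthesis operator of $\pi(\lambda)f$ is $FR_\lambda$. Hence $Fa$ is the
synthesis operator of a Schwartz function for every $a\in\AA$. Moreover
$$F^*F'=\sum_\lambda\langle f',\pi(\lambda)f\rangle R_\lambda\in\AA .$$
The system $\{\pi(\lambda)g\}$ is orthonormal exactly when $G^*G=1$.

Let $X_1f(t)=tf(t)$ and $X_2f=f'/(2\pi i)$, so that $[X_1,X_2]=i/(2\pi)$. For
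$j=1,2$ let $\nabla_jF$ be the synthesis operator of $X_jf$, and define a
derivation of $\AA$ by $\partial_jR_\lambda=\lambda_jR_\lambda$. From
$X_j\pi(\lambda)=\pi(\lambda)(X_j+\lambda_j)$ we obtain
\begin{equation}
\label{leibniz}
\nabla_j(Fa)=(\nabla_jF)a+F\partial_ja,\qquad
\partial_j(F^*F')=F^*\nabla_jF'-(\nabla_jF)^*F' ,
\end{equation}
and $(\partial_ja)^*=-\partial_j(a^*)$. If $G^*G=1$, the elements
$$A_j=G^*\nabla_jG$$
are self-adjoint. Their coefficients at $\lambda\ne0$ are the first-order terms
of the interference.

We begin with pulses of a fixed shape, such as the orthogonalized Gaussian.
Dilating pulse and lattice is the same as changing the ratio $\tau_0/\nu_0$.
The usual matching rule~\cite{KM98,MBH13} keeps this ratio fixed, and we also
allow it to vary. Let ${\cal S}=\int\CC(u)|\langle\pi(z(u))g,g\rangle|^2du$ be
the useful power.

\begin{theorem}
\label{th:fixed}
Let $g$ be a Schwartz function such that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$
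is orthonormal, let $|\Lambda|<2$, and let $\CC$ be constant on $(-1,1)^2$.\\
(i) If $\tau_0/\nu_0$ is fixed, then $\II\asymp\Delta$ as $\Delta\to0$.\\
(ii) There is $c>0$ such that $\II/{\cal S}\ge c\,\Delta^{4/3}$ for all
$\tau_0,\nu_0$.
\end{theorem}

\begin{proof}
The map $V(z)=(\langle\pi(z)g,\pi(\lambda)g\rangle)_{\lambda\ne0}$ is smooth with
values in $\ell^2$, and $V(0)=0$. The interference is the mean of $\|V\|^2$ over
$[-\tau_0,\tau_0]\times[-\nu_0,\nu_0]$. We claim that none of the following
pairs of derivatives at $0$ is zero:
\begin{equation}
\label{pairs}
(V_\nu,V_{\nu\nu}),\qquad(V_\tau,V_{\tau\tau}),\qquad(V_\tau,V_\nu).
\end{equation}
The argument is in the spirit of Battle's proof of the Balian--Low
theorem~\cite{Bat88}. A related obstruction occurs in band theory~\cite{VAYB22}.

Put $N_j=\nabla_jG-GA_j$, so that $G^*N_j=0$. If $A_j$ and $A_l$ are scalars,
then~\eqref{leibniz} gives
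$$N_j^*N_l=G^*\nabla_jN_l=G^*\nabla_j\nabla_lG-A_jA_l .$$
Suppose that one of the first two pairs vanishes. Then $A_j$ and
$G^*\nabla_j^2G$ are scalars for one value of $j$, and hence so is $N_j^*N_j$.
This scalar is nonzero, since $X_j$ has no eigenvectors. Suppose instead that
the third pair vanishes. Then $N_1^*N_2-N_2^*N_1=i/(2\pi)$, and
$N_\pm=N_1\pm iN_2$ satisfy
$$N_-^*N_-=N_+^*N_++1/\pi .$$
In each case we have found a synthesis operator $N$ that is bounded below and
satisfies $G^*N=0$. Then $\Theta=(G^*,N^*)$ maps $\LtR$ onto
$\ell^2(\Lambda;\Cst^2)$, and Lemma~\ref{le:dim} gives $|\Lambda|\ge2$. This
contradiction proves the claim.

The monomials of degree at most two are linearly independent on $Q_1$. Taylor's
formula therefore gives, for small $\tau_0$ and $\nu_0$,
$$\II^{1/2}\ge c\big(\tau_0\|V_\tau\|+\nu_0\|V_\nu\|+\tau_0^2\|V_{\tau\tau}\|
+\nu_0^2\|V_{\nu\nu}\|\big)-C(\tau_0+\nu_0)^3 .$$
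By~\eqref{pairs} there is a $\theta>0$ such that for $\tau_0,\nu_0\le\theta$,
\begin{equation}
\label{taylor}
\II\ge c\min(\tau_0^2+\nu_0^4,\ \tau_0^4+\nu_0^2)\ge c\,\Delta^{4/3}.
\end{equation}
The first inequality and $\|V(z)\|\le C|z|$ prove (i). Since ${\cal S}\le1$,
the second proves (ii) in this range.

For general $\tau_0,\nu_0$ put $\tau_1=\min(\tau_0,\theta)$ and
$\nu_1=\min(\nu_0,\theta)$. The rapid decay of $\langle\pi(z)g,g\rangle$ gives
$\tau_0\nu_0{\cal S}\le C\tau_1\nu_1$. Also $\tau_0\nu_0\II$ is at least
$\tau_1\nu_1$ times the interference for $(\tau_1,\nu_1)$. If $\tau_1$ or
$\nu_1$ equals $\theta$, then~\eqref{taylor} yields $\II/{\cal S}\ge c$.
\end{proof}

\remark
The exponent $4/3$ is attained. Let $\Lambda=T\Zst\times\Zst$ with $T>1$. Choose
a real smooth $g_0$, supported in $(0,T)$, with
\begin{equation}
\label{rrc}
\sum_{l\in\Zst}g_0(t-l)^2=1 .
\end{equation}
Its Gabor system is orthonormal, and differentiating~\eqref{rrc} shows that
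$V_\tau=0$. Hence $\II\le C(\tau_0^4+\nu_0^2)$, and we may take
$\tau_0=\Delta^{1/3}$ and $\nu_0=\Delta^{2/3}$.

\subsection{Pulses with several scales}
\label{ss:scales}

Theorem~\ref{th:fixed} seems to speak against orthogonality. The loss, however,
comes from fixing the shape of the pulse.

\begin{theorem}
\label{th:ofdm}
Let $\rho>1$ and $\eta>0$. There are a lattice $\Lambda$ with $|\Lambda|\le\rho$
and a constant $C$ with the following property. For every small $\Delta$ and
$\tau_0=\nu_0=\sqrt\Delta$, there is a Schwartz function $g$ such that
$\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is orthonormal, ${\cal S}\ge1/2$, and
$$\II\le C\Delta^{2-\eta}.$$
\end{theorem}

Other ratios $\tau_0/\nu_0$ are obtained by dilation. The proof of
Theorem~\ref{th:fixed} shows that $A_1$ and $A_2$ cannot both vanish when
$|\Lambda|<2$. The next lemma makes them very small, while the width of the
pulse grows much more slowly.

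The idea is to add weak copies of auxiliary pulses far out in the
time-frequency plane. They are placed in guard intervals, and each stage uses
new ones. The construction is modelled on Nash's
corrugations~\cite{Nas54,Kal78}. In geometric terms it induces a prescribed
connection on a subbundle, as in~\cite{NR61}.

\begin{lemma}
\label{le:nash}
Let $\rho>1$ and let $m\ge1$ be an integer. There are a lattice $\Lambda$ with
$|\Lambda|\le\rho$ and a constant $C$ such that for every large integer $M$ some
Schwartz function $g$ satisfies
$$G^*G=1,\qquad\|G^*\nabla_jG\|\le CM^{-m},\qquad\|\nabla_jG\|\le CM^{1/2}
\qquad(j=1,2).$$
\end{lemma}

\begin{proof}
{\em The auxiliary pulses.}
Choose a rational $T\in((1+\rho)/2,\rho]$ whose denominator $q$, in lowest
terms, exceeds $8m/(\rho-1)$. Let $\Lambda=T\Zst\times\Zst$. The elements
$R_\lambda$ with $\lambda\in q\Lambda$ lie in the center of $\AA$.

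Let $g_0$ be smooth and real, supported in $J_0=(0,(1+T)/2)$, and
satisfy~\eqref{rrc}. Then $G_0^*G_0=1$. The rest of $(0,T)$ contains $2m$
disjoint open intervals $J_1,\dots,J_{2m}$, each of length greater than $1/q$.

For each such interval $J$ take a real $\varphi\in C_c^\infty(J)$ with
$\sum_{l\in\Zst}\varphi(t-l/q)^2=1$, and put $f_n(t)=\varphi(t-nT)$ for
$n=1,\dots,q$. The numbers $nT$ run through all multiples of $1/q$ modulo $1$.
Hence $\sum_n\langle f_n,\pi(\lambda)f_n\rangle=\delta_{\lambda,0}$, that is,
\begin{equation}
\label{unit}
\sum_{n=1}^qF_n^*F_n=1 .
\end{equation}
The property of being supported in $J+T\Zst$ is preserved by $\pi(\Lambda)$,
$X_1$ and $X_2$. Therefore all inner products between functions that belong to
different intervals vanish.

{\em The estimates to be propagated.}
For $a\in\AA$ depending on $M$, write $a=O_k(s)$ if every $l$-fold derivative of
$a$ has norm at most $C_l\,sM^{kl}$. Here $l\ge0$, and $C_l$ is independent of
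$M$. We use the same notation for synthesis operators, with $\nabla_j$ in place
of $\partial_j$. By~\eqref{leibniz}, such bounds multiply under products.

If $a=O_k(s)$ and $s\to0$, then the power series for $(1-a)^{1/2}$ and $e^a$ may
be differentiated termwise. They define elements of $\AA$ of the form
$1+O_k(s)$.

For $k=0,\dots,m$ we construct a pulse $g_k$ supported in
$(J_0\cup\dots\cup J_{2k})+T\Zst$ with
\begin{equation}
\label{induction}
G_k^*G_k=1,\qquad G_k^*\nabla_jG_k=O_k(M^{-k}),\qquad
\|\nabla_jG_k\|\le CM^{1/2}.
\end{equation}
The pulse $g_0$ has these properties, and $g=g_m$ will prove the lemma. Suppose
that $G=G_k$ has been found for some $k<m$. Write $A_j=G^*\nabla_jG$ and
$s=M^{-k}$. In the rest of the proof $O$ stands for $O_{k+1}$.

{\em Cancelling the first-order terms.}
Let $Z_1=R_{(L_1,0)}$ and $Z_2=R_{(0,L_2)}$, where $L_1=qTM^{k+1}$ and
$L_2=qM^{k+1}$. These are central unitaries with $\partial_jZ_j=L_jZ_j$ and
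$\partial_1Z_2=\partial_2Z_1=0$. Let $F_{j,n}$ be the operators
in~\eqref{unit} that belong to $J_{2k+j}$. Put
$$B_j^\pm=s^{1/2}\mp\frac{A_j}{4s^{1/2}},\qquad\text{so that}\qquad
(B_j^+)^2-(B_j^-)^2=-A_j .$$
For $n=1,\dots,q$ define
$$\Phi_{j,\pm n}=n^{-1/2}F_{j,n}B_j^\pm=O_k(s^{1/2}),$$
and then
$$\Xi_j=L_j^{-1/2}\sum_{0<|n|\le q}\Phi_{j,n}Z_j^n,\qquad\Xi=\Xi_1+\Xi_2 .$$
We have $\Xi=O((s/M^{k+1})^{1/2})$.

A derivative that falls on $\Phi_{j,n}$ costs only a factor $M^k$. Since $\Xi_1$
and $\Xi_2$ belong to different intervals, the self-adjoint part of
$\Xi^*\nabla_j\Xi$ is
$$\Re(\Xi^*\nabla_j\Xi)
=\sum_{n,n'}\frac{n+n'}2\,\Phi_{j,n'}^*\Phi_{j,n}Z_j^{n-n'}+O(s/M).$$
By~\eqref{unit}, the terms with $n=n'$ add up to
$(B_j^+)^2-(B_j^-)^2=-A_j$. Thus
\begin{equation}
\label{cancel}
\Re(\Xi^*\nabla_j\Xi)=-A_j+\sum_{0<|l|\le2q}a_{j,l}Z_j^l+O(s/M),
\end{equation}
with $a_{j,l}=O_k(s)$ and $a_{j,-l}=a_{j,l}^*$.

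Now let
$$S=(1-\Xi^*\Xi)^{1/2}=1+O(s/M^{k+1}),\qquad G'=GS+\Xi .$$
Mixed products of $G$ and $\Xi$ vanish, with or without derivatives. Hence
$G'^*G'=1$ and
$$A_j':=G'^*\nabla_jG'=SA_jS+S\partial_jS+\Xi^*\nabla_j\Xi .$$
The left-hand side is self-adjoint, so we may take the self-adjoint part of each
term. We have $SA_jS=A_j+O(s/M)$ and
$\Re(S\partial_jS)=\frac12[S-1,\partial_jS]=O(s/M)$. With~\eqref{cancel} this
gives
$$A_j'=\sum_{l\ne0}a_{j,l}Z_j^l+O(s/M).$$

{\em Removing the oscillating terms.}
The element
$$Y=-\sum_{j=1}^2\sum_{l\ne0}\frac{a_{j,l}Z_j^l}{lL_j}=O(s/M^{k+1})$$
satisfies $Y^*=-Y$ and $\partial_jY=-\sum_la_{j,l}Z_j^l+O(s/M)$. So $W=e^Y$ is
unitary, and $W^*\partial_jW=\partial_jY+O(s/M)$. Put $G_{k+1}=G'W$. Then
$G_{k+1}^*G_{k+1}=1$ and
$$G_{k+1}^*\nabla_jG_{k+1}=W^*A_j'W+W^*\partial_jW=O(s/M).$$
Finally,
$$\|\nabla_jG_{k+1}\|\le\|\nabla_jG\|+\|\partial_jS\|+\|\nabla_j\Xi\|
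+\|\partial_jW\|\le CM^{1/2},$$
because $\|\nabla_j\Xi\|\le C(sM^{k+1})^{1/2}=CM^{1/2}$. This
is~\eqref{induction} for $k+1$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{th:ofdm}:}

Choose $m$ with $1/(m+1)\le\eta$, and take $g$ from Lemma~\ref{le:nash}. Up to a
unimodular factor, $\pi(\tau,\nu)=e^{iX}$ with $X=2\pi(\nu X_1-\tau X_2)$. Put
$\nabla=2\pi(\nu\nabla_1-\tau\nabla_2)$, and let $\xi$ be the diagonal operator
on $\ell^2(\Lambda)$ with entries $2\pi(\nu\lambda_1-\tau\lambda_2)$. The
synthesis operator of $e^{isX}g$ is
$$G(s)=e^{isX}Ge^{-is\xi},\qquad\text{and}\qquad
\dot G(s)=ie^{isX}(\nabla G)e^{-is\xi}.$$
Hence $\|G(s)-G\|\le s\|\nabla G\|$ and $\|G(s)^*\dot G(s)\|=\|G^*\nabla G\|$.
Integrating $G^*\dot G(s)$ over $0\le s\le1$, we obtain for $z=(\tau,\nu)$
$$\|G^*G(1)-1\|\le\|G^*\nabla G\|+\tfrac12\|\nabla G\|^2
\le C\big(|z|M^{-m}+|z|^2M\big).$$
For $|z|\le\sqrt{2\Delta}$ and $M=\lceil\Delta^{-1/(2m+2)}\rceil$, the
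right-hand side is at most $C\Delta^{1-1/(2m+2)}$. Applying the operator
$G^*G(1)-1$ to $\delta_0$ gives
$$\sum_{\lambda\in\Lambda}
\big|\langle e^{iX}g,\pi(\lambda)g\rangle-\delta_{\lambda,0}\big|^2
\le C\Delta^{2-1/(m+1)} .$$
The terms with $\lambda\ne0$ bound $\II$, and the term $\lambda=0$ shows that
${\cal S}\to1$.
\qed

For $1<TF<2$ the picture is therefore as follows. An orthonormal Schwartz pulse
of fixed shape has interference exponent $1$ when it is matched to the channel,
and at most $4/3$ under any dilation. Orthonormal pulses that are designed for
the given spread reach every exponent below $2$. The cyclic prefix reaches $2$,
and by Theorem~\ref{th:lower} no admissible linear scheme with one-tap
equalization exceeds it.

\bigskip
\remark
These statements concern the order in $\Delta$. The constants depend on the
distance of $\rho$ from the thresholds, and in Theorem~\ref{th:ofdm} on $\eta$,
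and we have not optimized them. We do not know whether the factor
$\Delta^{-\eta}$ can be removed, nor what the best exponent for orthonormal
systems is when $TF\ge2$. Schemes that are linear only over the reals, such as
offset QAM, are outside our model.

\begin{thebibliography}{99}

\bibitem{Arm99} J.~Armstrong. Analysis of new and existing methods of reducing
intercarrier interference due to carrier frequency offset in OFDM.
{\em IEEE Trans. Commun.}, 47:365--369, 1999.

\bibitem{Bat88} G.~Battle. Heisenberg proof of the Balian--Low theorem.
{\em Lett. Math. Phys.}, 15:175--177, 1988.

\bibitem{Bol99} H.~B\"olcskei. Efficient design of pulse shaping filters for
OFDM systems. {\em Proc. SPIE}, 3813:625--636, 1999.

\bibitem{CP26} A.~Caragea and G.~Pfander. Schwartz-class Gabor windows and the
Balian--Low classification. arXiv:2609.06255, 2026.

\bibitem{DMB12} G.~Durisi, V.~I. Morgenshtern, and H.~B\"olcskei. On the
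sensitivity of continuous-time noncoherent fading channel capacity.
{\em IEEE Trans. Inform. Theory}, 58:6372--6391, 2012.

\bibitem{EL89} R.~Exel and T.~Loring. Almost commuting unitary matrices.
{\em Proc. Amer. Math. Soc.}, 106:913--915, 1989.

\bibitem{Gro01} K.~Gr\"ochenig. {\em Foundations of Time-Frequency Analysis}.
Birkh\"auser, Boston, 2001.

\bibitem{HK66} B.~L. Ho and R.~E. Kalman. Effective construction of linear
state-variable models from input/output functions.
{\em Regelungstechnik}, 14:545--548, 1966.

\bibitem{JW07} P.~Jung and G.~Wunder. The WSSUS pulse design problem in
multicarrier transmission. {\em IEEE Trans. Commun.}, 55:1918--1928, 2007.

\bibitem{Kal78} A.~K\"all\'en. Isometric embedding of a smooth compact manifold
with a metric of low regularity. {\em Ark. Mat.}, 16:29--50, 1978.

\bibitem{KM98} W.~Kozek and A.~F. Molisch. Nonorthogonal pulseshapes for
multicarrier communications in doubly dispersive channels.
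{\em IEEE J. Sel. Areas Commun.}, 16:1579--1589, 1998.

\bibitem{LC01} Y.~Li and L.~J. Cimini. Bounds on the interchannel interference
of OFDM in time-varying impairments. {\em IEEE Trans. Commun.}, 49:401--404,
2001.

\bibitem{LKS04} K.~Liu, T.~Kadous, and A.~M. Sayeed. Orthogonal time-frequency
signaling over doubly dispersive channels. {\em IEEE Trans. Inform. Theory},
50:2583--2603, 2004.

\bibitem{MBH13} G.~Matz, H.~B\"olcskei, and F.~Hlawatsch. Time-frequency
foundations of communications. {\em IEEE Signal Process. Mag.}, 30(6):87--96,
2013.

\bibitem{MSG07} G.~Matz, D.~Schafhuber, K.~Gr\"ochenig, M.~Hartmann, and
F.~Hlawatsch. Analysis, optimization, and implementation of low-interference
wireless multicarrier systems. {\em IEEE Trans. Wireless Commun.},
6:1921--1931, 2007.

\bibitem{NR61} M.~S. Narasimhan and S.~Ramanan. Existence of universal
connections. {\em Amer. J. Math.}, 83:563--572, 1961.

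\bibitem{Nas54} J.~Nash. $C^1$ isometric imbeddings. {\em Ann. of Math.},
60:383--396, 1954.

\bibitem{RPHV18} P.~Raviteja, K.~T. Phan, Y.~Hong, and E.~Viterbo. Interference
cancellation and iterative detection for orthogonal time frequency space
modulation. {\em IEEE Trans. Wireless Commun.}, 17:6501--6515, 2018.

\bibitem{Rie81} M.~A. Rieffel. Von Neumann algebras associated with pairs of
lattices in Lie groups. {\em Math. Ann.}, 257:403--418, 1981.

\bibitem{Rie88} M.~A. Rieffel. Projective modules over higher-dimensional
non-commutative tori. {\em Canad. J. Math.}, 40:257--338, 1988.

\bibitem{Str01} T.~Strohmer. Approximation of dual Gabor frames, window decay,
and wireless communications. {\em Appl. Comput. Harmon. Anal.}, 11:243--262,
2001.

\bibitem{SB03} T.~Strohmer and S.~Beaver. Optimal OFDM design for
time-frequency dispersive channels. {\em IEEE Trans. Commun.}, 51:1111--1122,
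2003.

\bibitem{VAYB22} D.~Varjas, A.~Abouelkomsan, K.~Yang, and E.~J. Bergholtz.
Topological lattice models with constant Berry curvature.
{\em SciPost Phys.}, 12:118, 2022.

\bibitem{VAT99} P.~Viswanath, V.~Anantharam, and D.~N.~C. Tse. Optimal
sequences, power control, and user capacity of synchronous CDMA systems with
linear MMSE multiuser receivers. {\em IEEE Trans. Inform. Theory},
45:1968--1983, 1999.

\bibitem{Voi83} D.~Voiculescu. Asymptotically commuting finite rank unitary
operators without commuting approximants. {\em Acta Sci. Math. (Szeged)},
45:429--431, 1983.

\bibitem{Zal75} L.~Zalcman. A heuristic principle in complex function theory.
{\em Amer. Math. Monthly}, 82:813--817, 1975.

\bibitem{ZH01} Y.~Zhao and S.-G. H\"aggman. Intercarrier interference
self-cancellation scheme for OFDM mobile communication systems.
{\em IEEE Trans. Commun.}, 49:1185--1191, 2001.

\end{thebibliography}

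\end{document}
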